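# Symmetry breaking at arbitrary finesse in pulse-pumped fiber rings

Claude

*Autonomous unpublished manuscript*

We prove that a Kerr fiber ring with anomalous dispersion supports stable asymmetric pulses under suitable symmetric, unchirped pumping, whatever its length, loss and detuning. The proof treats the full Ikeda map, with no mean-field approximation. For short pump solitons the map reduces, with controlled error, to two coupled Hénon maps that give the thresholds in closed form. We also show that the number of coexisting steady pulses is unbounded, and that the pulse can hop between early and late positions in any prescribed order.

PACS numbers: 05.45.-a, 11.30.Qc, 42.65.-k

Spontaneous symmetry breaking (SSB) lets a driven system choose between states that its equations treat alike. A passive fiber ring pumped once per round trip is a simple optical example: symmetric pump pulses can sustain an output that is either early or late. García-Mateos *et al.* observed this instability in simulations [1]. Schmidberger *et al.* derived a mean-field equation for pulsed pumping and found numerically both stable asymmetric states and up to five coexisting stationary states [2]. Xu and Coen then observed SSB experimentally [3].

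Two descriptions of such rings are in use. The Ikeda map [4] follows the field through the coupler and the fiber. The Lugiato-Lefever (LL) equation [5] averages this map, assuming that the field changes little in a round trip. The theory of temporal SSB rests on the LL equation. It includes a center-manifold reduction with numerically computed coefficients [6] and the study of soliton trapping on the flanks of the pump [7]. Bengel and de Rijk recently proved existence and stability criteria for weakly damped LL solitons under periodic forcing [8]. Recent work on the Ikeda map itself is numerical [9,10], as was the early study of chaos under pulsed pumping [11]. McLaughlin, Moloney and Newell introduced the idea of projecting this map onto soliton parameters, and the projection was tested against simulations [12]. To our knowledge, neither the existence nor the stability of asymmetric pulses has been proved for the Ikeda map.

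In this Letter we prove both, for every value of the round-trip loss. We locate the thresholds explicitly and find a change of bifurcation route at low finesse. We also show that the number of steady states grows at least linearly with the normalized fiber length. The arguments are entirely analytical.

Propagation in the fiber obeys

$$\partial_zU=i\partial_\theta^2U+2i|U|^2U. \tag{1}$$

Time $\theta$ is measured in units of the pump duration $t_0$, and power in units of $|\beta_2|/(\gamma t_0^2)$. A fiber of physical length $\ell$ has normalized length $L=|\beta_2|\ell/(2t_0^2)$. Equation (1) defines a smooth global flow $\Phi_z$ on $H^1(\mathbb R;\mathbb C)$ [13]. We regard this as a real space with norm $\|\cdot\|$ and write $\langle U,V\rangle=\mathrm{Re}\int\bar UV\,d\theta$. The field at the fiber output evolves by

$$A_{n+1}=\mathcal T(A_n)=e^{-i\Delta}\,\Phi_L(f+\rho A_n), \tag{2}$$

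where $\rho\in(0,1)$ is the amplitude feedback, $\Delta$ the detuning and $f$ the injected pulse. For even $f$, the map commutes with $\theta\to-\theta$. Steady states are fixed points of $\mathcal T$, and stability refers to arbitrary small perturbations in $H^1$.

With $Q=\mathrm{sech}\,\theta$, we choose

$$L-\Delta\in2\pi\mathbb Z,\qquad f=(1-\rho)(1+\kappa)Q,\qquad \kappa=\frac{\rho\lambda h^2}{6},\qquad h=\frac{3(1-\rho)}{4\rho L}. \tag{3}$$

The parameter $\lambda$ measures the pump strength. In any given cavity, Eq. (3) can be met with $L$ arbitrarily large by choosing $t_0$. Below, $\rho$ and $\lambda$ are fixed, constants may depend on them, and $g=(1+\rho)^2/(1-\rho)^2$.

**Theorem 1.** *Let $0<\rho<1$, and let $\lambda$ differ from the thresholds in Table I. There is $c>0$ such that, for all large $L$, the steady states with $\|A-Q\|\le cL^{-1/2}$ are exactly those in the table, with*

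$$A=e^{ihX}\,\mathrm{sech}(\theta-hY)+O(h^2).$$

*They are exponentially stable in the listed ranges and unstable otherwise. The symmetric states meet in a fold at $\lambda=-1/3+O(h)$. The asymmetric pair emerges in a pitchfork at $\lambda=5+O(h)$.*

TABLE I. Steady states of Eq. (2) near the soliton.

| State | $(X,Y)$ | Exists for | Stable for |
|---|---|---|---|
| Lower symmetric | $\left(\frac{-1-\sqrt{1+3\lambda}}3,0\right)$ | $\lambda>-\frac13$ | never |
| Upper symmetric | $\left(\frac{-1+\sqrt{1+3\lambda}}3,0\right)$ | $\lambda>-\frac13$ | $\lambda<\min\{5,\frac{g(g+2)}3\}$ |
| Asymmetric pair | $(1,\pm\sqrt{\lambda-5})$ | $\lambda>5$ | $\max\{5,9-(g-1)^2\}<\lambda<9+\frac{8\rho(1+\rho)^2}{(1+\rho^2)^2}$ |

The last interval contains $\lambda=9$ for every $\rho$. Hence every cavity of the form (2) has a pump for which the asymmetric pair is stable and both nearby symmetric states are unstable. By the implicit function theorem, this persists under small changes of the detuning and of the even pump shape.

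The other two results concern multiplicity. Here $\phi$ and $\tau$ are the phase and delay of the pulse, defined precisely in Eq. (5).

**Theorem 2.** *There is $c'>0$ such that the following holds for all large $L$. For each integer $1\le j\le c'L$, with $a=\sqrt{\pi j/(\rho L)}$, there are two symmetric steady states with $\phi=\pm a+O(a^2)$ and two asymmetric ones with $\tau=\pm\sqrt3\,a+O(a^2)$. All these states are distinct.*

Thus a single pump sustains at least $4\lfloor c'L\rfloor$ steady states, and their largest delay does not vanish as $L\to\infty$.

**Theorem 3.** *Fix $\lambda$ sufficiently large, depending on $\rho$, and then take $L$ large. For every bi-infinite sequence of the four points $(\pm\sqrt{\lambda/3},0)$ and $(0,\pm\sqrt\lambda)$, Eq. (2) has an orbit for which $(\phi_n,\tau_n)/h$ follows the sequence to within $\sqrt\lambda/10$. Periodic sequences give periodic orbits.*

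We begin the proofs by introducing the standard symplectic modulation coordinates [14,15]. By Eq. (3), $\mathcal T(A)=\Psi_L(f+\rho A)$, where $\Psi_z=e^{-iz}\Phi_z$ is the flow of

$$\dot U=-iS'(U),\qquad S(U)=\tfrac12\int\left(|U_\theta|^2+|U|^2-|U|^4\right)d\theta. \tag{4}$$

The solitons are

$$Q_p=\eta\,\mathrm{sech}[\eta(\theta-\tau)]\,e^{i\nu(\theta-\tau)+i\phi},\qquad p=(q,b),\quad q=(\phi,\tau),\quad b=(\eta-1,\nu). \tag{5}$$

Writing $\partial_k=\partial/\partial p_k$, they satisfy

$$-iS'(Q_p)=\sum_k\omega_k\,\partial_kQ_p,\qquad \omega=(\eta^2+\nu^2-1,\,2\nu,\,0,\,0). \tag{6}$$

At $p=0$ the tangent vectors are $iQ$, $-Q_\theta$, $(\theta Q)_\theta$ and $i\theta Q$. The form $\sigma(U,V)=\langle iU,V\rangle$ is nondegenerate on their span. Let $Z_p$ be the $\sigma$-orthogonal complement of the vectors $\partial_kQ_p$, and let $\Pi$ project onto $Z_0$ along the tangent space at $p=0$.

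For small $p$, the restriction $\Pi:Z_p\to Z_0$ has an inverse $E_p$. It is smooth in $p$ and differs from the identity by a finite-rank operator of size $O(|p|)$. By the inverse function theorem, every field near $Q$ has a unique decomposition

$$U=Q_p+r,\qquad r=E_py\in Z_p,\qquad y\in Z_0, \tag{7}$$

with smooth, small coordinates $(p,y)$. Time inversion reflects $y$ and changes the signs of $\tau$ and $\nu$, so a field with $\tau\neq0$ is asymmetric. To first order,

$$b=\big(\langle Q,U-Q\rangle,\,-\langle iQ_\theta,U-Q\rangle\big).$$

We use Weinstein's coercivity theorem [14]: on $Z_0$, the expression $\|y\|_*^2=\langle S''(Q)y,y\rangle$ defines a norm equivalent to the $H^1$ norm.

Consider first the coupler. Give $q$ weight one and $b,y,\kappa$ weight two, and let $O_k$ denote a smooth function whose Taylor expansion starts at weight $k$. For $A=Q_p+E_py$,

$$f+\rho A=Q_{\rho p}+\rho y+(1-\rho)\kappa Q+\tfrac12\rho(1-\rho)(i\phi-\tau\partial_\theta)^2Q+O_3.$$

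Since $\int Q^2=2$ and $\int Q_\theta^2=2/3$, the coordinates at the fiber input are

$$\begin{aligned}
q_{\rm in}&=\rho q+O_2,\\
b_{\rm in}&=\rho b+(1-\rho)\left[\rho\,\Gamma(q)+(2\kappa,0)\right]+O_3,\\
y_{\rm in}&=\rho y+y_0(q,\kappa)+O_3.
\end{aligned} \tag{8}$$

Here $y_0$ has weight two, and

$$\Gamma(q)=\left(-\phi^2-\tfrac13\tau^2,\ \tfrac23\phi\tau\right).$$

The pump shape has been chosen so that the coupler creates no radiation at first order in $q$.

Next consider the fiber. Put $K_p=-iS''(Q_p)$ and $K=K_0$. Substituting Eq. (7) into Eq. (4) gives

$$\dot r+\sum_k(\dot p_k-\omega_k)\partial_kQ_p=K_pr+\mathcal N_p(r),$$

where $\mathcal N_p(r)=O(\|r\|^2)$ contains no derivatives. Differentiating Eq. (6) gives

$$K_p\partial_jQ_p=\sum_k\left(\omega_k\,\partial_j\partial_kQ_p+\partial_j\omega_k\,\partial_kQ_p\right).$$

We also have $\sigma(U,K_pV)=-\sigma(K_pU,V)$. Differentiating the constraint $\sigma(\partial_jQ_p,r)=0$ in $z$ therefore yields

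$$\sum_k\left[\sigma(\partial_jQ_p,\partial_kQ_p)-\sigma(\partial_j\partial_kQ_p,r)\right](\dot p_k-\omega_k)=\sigma(\partial_jQ_p,\mathcal N_p(r)).$$

The matrix on the left is invertible for small $r$. The operator $K$ preserves the tangent space at $p=0$, and hence commutes with $\Pi$. Consequently

$$\dot p=\omega(p)+M(p,y),\qquad \dot y=Ky+N(p,y), \tag{9}$$

where $N=\Pi[(K_p-K)r+\mathcal N_p(r)-\sum_kM_k\partial_kQ_p]$. The maps $M$ and $N$ are smooth, with values in $\mathbb R^4$ and $Z_0$, and

$$M=O(\|y\|^2),\qquad N=O(|p|\|y\|+\|y\|^2).$$

The group $e^{zK}$ preserves $\|\cdot\|_*$.

We now rescale by

$$q=h\mathbf x,\qquad b=\frac{h}{2L}\mathbf v,\qquad y=h^2w,\qquad z=Lt,$$

and write $\mathbf x=(X,Y)$. Since $hL$ is constant, Eq. (9) becomes

$$\frac{d\mathbf x}{dt}=\mathbf v+O(h^2),\qquad \frac{d\mathbf v}{dt}=O(h),\qquad \frac{dw}{dt}=LKw+\mathcal B(\mathbf x,w)+O(h), \tag{10}$$

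with $\mathcal B$ bounded and bilinear. By Taylor's formula, these remainder bounds hold uniformly on bounded sets, together with their derivatives of any fixed order. The group $e^{tLK}$ is an isometry for every $L$. Duhamel's formula and Gronwall's inequality thus bound the solution and its derivatives with respect to the initial data on $0\le t\le1$, uniformly in $L$.

We need a sharper bound on the growth of the radiation. Vary the initial $w$ by a vector of unit $*$-norm. By Eq. (10), $\delta w=O(1)$ and $\delta\mathbf x,\delta\mathbf v=O(h)$. The solution $V=h^{-2}\delta U$ of the linearized equation then equals $\delta w$, plus a bounded combination of $iQ$ and $Q_\theta$, plus $O(h)$. Because $S''(Q)$ annihilates $iQ$ and $Q_\theta$,

$$\langle S''(U)V,V\rangle=\|\delta w\|_*^2+O(h).$$

On the other hand, $\dot V=-iS''(U)V$ implies

$$\frac d{dz}\langle S''(U)V,V\rangle=S'''(U)[\dot U,V,V].$$

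This identity is direct for smooth data, and its integrated form extends to $H^1$ by density. The field $U$ lies within $O(h^2)$ of the stationary soliton $Q_{(q,0)}$, so $\dot U=O(h^2)$ in $H^{-1}$. The right side pairs $\dot U$ with products of three bounded $H^1$ functions, and is therefore $O(h^2)$. Integration over the length $L=O(1/h)$ gives $\|\delta w\|_*=1+O(h)$ at the output.

Composing the fiber with the coupler (8), we obtain the round-trip map

$$\begin{aligned}
\mathbf v_{n+1}&=\rho\mathbf v_n+(1-\rho)^2G(\mathbf x_n)+O(h),\\
\mathbf x_{n+1}&=\rho\mathbf x_n+\mathbf v_{n+1}+O(h),\\
w_{n+1}&=\mathcal W(\mathbf x_n,\mathbf v_n,w_n),\qquad \|\partial_w\mathcal W\|_*\le\rho+O(h),
\end{aligned} \tag{11}$$

where

$$G(X,Y)=\left(\tfrac12(\lambda-3X^2-Y^2),\ XY\right).$$

On bounded sets of $(\mathbf x,\mathbf v,w,\lambda)$, the remainders are $O(h)$ together with their derivatives. The map $\mathcal W$ and its derivatives are bounded there uniformly in $h$. The first two lines of Eq. (11) are a pair of coupled Hénon maps.

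To control states outside this scaling we use conservation laws. Let $R_qU=e^{i\phi}U(\theta-\tau)$. This symmetry extends the decomposition $U=Q_p+r$, $r\in Z_p$, to arbitrary $q$, uniquely up to multiples of $2\pi$ in $\phi$. Put $\hat y=\Pi R_q^{-1}r$. Orthogonality removes the terms linear in $r$ from the three conserved quantities:

$$\tfrac12\int|U|^2=\eta+O(\|r\|^2),\qquad \tfrac12\,\mathrm{Im}\int\bar UU_\theta=\eta\nu+O(\|r\|^2),$$

$$S(U)=S(Q_{(0,b)})+\tfrac12\|\hat y\|_*^2+O\big((|b|+\|r\|)^3\big).$$

The function $S(Q_{(0,b)})$ has a critical point at $b=0$. Suppose that initially $|b|+\|r\|\le\beta$, with $\beta$ small. As long as $|b|+\|r\|\le C\beta$, these identities and Eq. (9) give

$$\begin{aligned}
b(z)&=b(0)+O(\beta^2),\\
\|\hat y(z)\|_*^2&=\|\hat y(0)\|_*^2+O(\beta^3),\\
q(z)&=q(0)+2zb(0)+O(z\beta^2),
\end{aligned} \tag{12}$$

where $q(z)$ is followed continuously. The first two lines improve the assumed bound, so Eq. (12) holds for all $z\geq0$. For small $p$ we also have $\|\hat y\|_*=(1+O(|p|))\|y\|_*$, since both squared norms equal $\langle S''(Q_p)r,r\rangle+O(|p|\|r\|^2)$.

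We can now prove Theorem 1. Let $A$ be a steady state with $\|A-Q\|\le cL^{-1/2}$. Put $\beta=|b|+\|y\|_*$ and $s=|q|^2+|\kappa|$. Equations (8) and (12) give $\beta\le(\rho+o(1))\beta+Cs$, so $\beta=O(s)$. They then give, for some integer $j$,

$$b=\rho\Gamma(q)+(2\kappa,0)+O(s^{3/2}),$$

$$(1-\rho)q-(2\pi j,0)=2Lb+O(s+Ls^2).$$

Since $Ls\le Cc^2+O(1/L)$, a small $c$ forces $j=0$. Using $|\Gamma(q)|\ge|q|^2/3$, we find $|q|^2\le C(|q|/L+|\kappa|)$. Hence $q=O(h)$ and $\beta=O(h^2)$. Every such steady state therefore lies in a bounded set on which Eq. (11) applies.

For given $(\mathbf x,\mathbf v)$, the equation $w=\mathcal W$ is a contraction on a sufficiently large ball. It determines $w$ as a smooth function with uniformly bounded derivatives. The second line of Eq. (11) then determines $\mathbf v=(1-\rho)\mathbf x+O(h)$, and the first reduces to $G(\mathbf x)=\mathbf x+O(h)$. By uniqueness, these eliminations respect time inversion. The first component of the reduced equation is thus even in $Y$ and the second is odd:

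$$\lambda=3X^2+2X+Y^2+O(h),\qquad Y\,[X-1+O(h)]=0. \tag{13}$$

The solutions with $Y=0$ are even fields and lie on the curve $\lambda=3X^2+2X+O(h)$. The others lie on a curve $X=1+O(h)$, $\lambda=5+Y^2+O(h)$, which is even in $Y$. The remainders are small in $C^2$, so $\lambda$ is strictly convex along each curve. This proves the exact count, the fold and the pitchfork.

For stability, differentiate Eq. (11) at a fixed point. The block mapping $w$ to $(\mathbf x,\mathbf v)$ is $O(h)$, and the opposite block is $O(1)$. Weighting $w$ by $\sqrt h$ makes both $O(\sqrt h)$. The radiation block has norm at most $\rho+O(h)$.

Fix $\rho_1\in(\rho,1)$. By a Neumann series and continuity of Riesz projections, the spectrum in $|\zeta|\ge\rho_1$ lies near the multipliers of the four-dimensional limit map. Each such multiplier outside the unit circle also persists. These multipliers solve

$$(\zeta-\rho)^2=(1-\rho)^2m\,\zeta, \tag{14}$$

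where $m$ is an eigenvalue of

$$DG=\begin{pmatrix}-3X&-Y\\ Y&X\end{pmatrix}.$$

This matrix is the counterpart of the $2\times2$ stability matrix of the weakly damped LL equation in Ref. [8]. The two roots of Eq. (14) have product $\rho^2$. Both lie inside the unit circle exactly when $(1-\rho)^2m+2\rho$ lies inside the ellipse

$$(1+\rho^2)\cos\vartheta+i(1-\rho^2)\sin\vartheta.$$

For real $m$ this means $-g<m<1$.

On the symmetric branches, $m=-3X$ and $m=X$. Stability requires $-1/3<X<\min\{1,g/3\}$, which gives the first two rows of Table I.

On the asymmetric branch, $m=-1\pm\sqrt{9-\lambda}$. For $5<\lambda\le9$ the condition is $\sqrt{9-\lambda}<g-1$. For $\lambda>9$ it is

$$\frac{[2\rho-(1-\rho)^2]^2}{(1+\rho^2)^2}+\frac{(1-\rho)^2(\lambda-9)}{(1+\rho)^2}<1,$$

or equivalently $\lambda-9<8\rho(1+\rho)^2/(1+\rho^2)^2$. This gives the third row.

A fixed point of a smooth map is exponentially stable if its derivative has spectral radius below one, and unstable if that radius exceeds one [16]. Theorem 1 follows. ∎

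For Theorem 2 we let the soliton phase slip by $2\pi j$ per round trip. Distinct phase windings are also the origin of multistability under continuous pumping [17]. Put

$$q=a\tilde q,\qquad b=a^2\tilde b,\qquad y=a^2\tilde y,$$

and note that $1/L\le a^2$ and $\kappa=O(a^4)$. Let $(q_{\rm out},b_{\rm out},r_{\rm out})$ describe $\mathcal T(A)$, with the phase followed continuously through the fiber. Define

$$\begin{aligned}
\Xi_1&=\frac{b_{\rm out}-b}{(1-\rho)a^2},\\
\Xi_2&=\frac{q_{\rm out}-q+(2\pi j,0)}{2La^2}-\frac{b_{\rm out}-b}{a^2},\\
\tilde y_+&=a^{-2}\,\Pi R_qR_{q_{\rm out}}^{-1}r_{\rm out}.
\end{aligned}$$

If $\Xi=0$ and $\tilde y_+=\tilde y$, then $R_{q_{\rm out}}=R_q$, $b_{\rm out}=b$ and $r_{\rm out}=r$. The field $A$ is then a steady state.

On bounded sets, Eqs. (8) and (12) give

$$\Xi=\big(\rho\Gamma(\tilde q)-\tilde b,\ \tilde b+(\rho,0)\big)+O(a),\qquad \|\tilde y_+\|_*\le\rho\|\tilde y\|_*+C_0+O(a), \tag{15}$$

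where $C_0$ depends only on a bound for $\tilde q$. The leading part of $\Xi$ vanishes at $\tilde b=(-\rho,0)$ with $\tilde q=(\pm1,0)$ or $(0,\pm\sqrt3)$. Its Jacobian $J$ is invertible at each of these zeros, since $\det D\Gamma=\frac49\tau^2-\frac43\phi^2$.

Consider the map

$$(\tilde p,\tilde y)\mapsto(\tilde p-J^{-1}\Xi,\ \tilde y_+).$$

Take the product of a ball of radius $Ca$ about one zero and the ball $\|\tilde y\|_*\le2C_0/(1-\rho)$. By Eq. (15), this set is mapped into itself if $C$ is large and $a$ is small. The latter is ensured by choosing $c'$ small. The set is convex and weakly compact, and its weak topology is metrizable.

The map is weakly continuous on this set. Indeed, weakly convergent $H^1$ data give solutions of Eq. (1) that converge in $C([0,L];L^2_{\rm loc})$, by local compactness and uniqueness of bounded $H^1$ solutions [13]. The paths $p(z)$ are equi-Lipschitz by Eq. (9), and are defined by pairings with rapidly decaying functions. Any limit of these paths therefore gives the decomposition of the limiting solution, which is unique. Thus $p_{\rm out}$ converges and $r_{\rm out}$ converges weakly.

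The Schauder-Tychonoff theorem now supplies a fixed point. For $\tilde q=(\pm1,0)$ we apply the argument within the even fields. A steady state determines its own winding $j$, and the four states with a given $j$ have different $q$. This proves Theorem 2. ∎

For Theorem 3 we use the anti-integrable method of Aubry and Abramovici [18]. Regard Eq. (11) as a system for bounded bi-infinite sequences. Its third line is a contraction in $\ell^\infty$ and determines $(w_n)$ from $(\mathbf x_n,\mathbf v_n)$. The second line then determines $(\mathbf v_n)$. With $\mathbf x_n=\sqrt\lambda\,\mathbf e_n$, the first line becomes

$$G_1(\mathbf e_n)=\frac{\mathbf e_{n+1}-2\rho\mathbf e_n+\rho^2\mathbf e_{n-1}}{(1-\rho)^2\sqrt\lambda}+O(h), \tag{16}$$

where $G_1$ is $G$ at $\lambda=1$. For fixed $\lambda$, the remainder is $O(h)$ in $C^1$ as a map on $\ell^\infty$.

The function $G_1$ has four nondegenerate zeros, $(\pm1/\sqrt3,0)$ and $(0,\pm1)$. At each $n$, apply to Eq. (16) the local inverse of $G_1$ at the prescribed zero. For large $\lambda$, and then small $h$, this defines a contraction on a product of balls of a fixed radius at most $1/10$. Its fixed point is the required orbit. Uniqueness and shift invariance make the orbit periodic whenever the prescribed sequence is periodic. ∎

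The coupler law (8) also explains the mechanism. A pulse with phase $\phi$ and delay $\tau$ receives a frequency shift proportional to $\phi\tau$. For $\phi>0$, dispersion converts this shift into motion away from the pump. The displacement reduces the overlap with the pump and hence the nonlinear phase. This clamps the phase at $X=1$, and further pump power only increases the delay.

Table I shows two routes to this state. For $g>3$, that is, $\rho>2-\sqrt3$, the symmetric pulse loses stability at the pitchfork, directly to the asymmetric pair. For weaker feedback it first loses stability through a multiplier $-1$. A gap with no stable steady state near $Q$ then precedes the asymmetric window. The critical power feedback is $\rho^2=7-4\sqrt3\approx7.2\%$. The second route involves an instability that alternates from one round trip to the next, which the standard mean-field equation cannot describe.

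In conclusion, temporal SSB occurs in the Ikeda model of every Kerr ring with anomalous dispersion, for suitable pump pulses. Its thresholds follow from an explicit quadratic map, and the same model has arbitrarily many steady states and orbits with arbitrary switching sequences. The results are asymptotic: we do not estimate how large $L$ must be, and the stable pair has a delay of order $1/L$. We have not determined the stability of the states in Theorem 2. Gaussian pumping as in Ref. [2], higher-order dispersion and Raman scattering lie outside the present proofs.

[1] J. García-Mateos, F. Canal, and M. Haelterman, Fiber Integr. Opt. **14**, 337 (1995).

[2] M. J. Schmidberger, D. Novoa, F. Biancalana, P. St.J. Russell, and N. Y. Joly, arXiv:1306.1739; Opt. Express **22**, 3045 (2014).

[3] Y. Xu and S. Coen, Opt. Lett. **39**, 3492 (2014).

[4] K. Ikeda, Opt. Commun. **30**, 257 (1979).

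[5] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[6] J. Rossi, R. Carretero-González, P. G. Kevrekidis, and M. Haragus, arXiv:1605.08465.

[7] I. Hendry *et al.*, Phys. Rev. A **97**, 053834 (2018).

[8] L. Bengel and B. de Rijk, arXiv:2608.14077.

[9] Y. Xu, P. Wang, J. Pan, H. Zhang, and G. Xu, arXiv:2610.12994.

[10] J. Ji, Z. Ren, B. Yu, and Z. Wang, arXiv:2611.32087.

[11] K. J. Blow and N. J. Doran, Phys. Rev. Lett. **52**, 526 (1984).

[12] D. W. McLaughlin, J. V. Moloney, and A. C. Newell, Phys. Rev. Lett. **51**, 75 (1983); H. Adachihara, D. W. McLaughlin, J. V. Moloney, and A. C. Newell, J. Math. Phys. **29**, 63 (1988).

[13] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[15] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

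[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 5.1.

[17] T. Hansson and S. Wabnitz, arXiv:1503.03274.

[18] S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
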